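\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{openproblem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bV}{\mathbf V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title{The Dirichlet-to-Neumann map, the boundary Laplacian,\\ and the critical H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

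\begin{abstract}
How rough can the boundary of a $d$-dimensional domain be if the Steklov eigenvalues are to stay within a bounded distance of the square roots of the eigenvalues of the boundary Laplacian? This property was known for $C^{1,1}$ boundaries, and the sharp Weyl law for $C^{2,\alpha}$ boundaries. We show that for $d\ge5$ the critical regularity for both is $C^{1,1/2}$: they hold for every $C^{1,\alpha}$ domain if $\alpha>1/2$, and can fail if $\alpha<1/2$. They also hold for $\alpha>2/3$ when $d=4$, and for $\alpha>5/6$ when $d=3$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The Steklov spectrum and the boundary Laplacian}
Let $X$ be a complete smooth Riemannian manifold of dimension $d=n+1\ge2$, and let $\Omega\subset X$ be a bounded Lipschitz domain with boundary $M$. The Dirichlet-to-Neumann map $\mathcal D$ takes a function on $M$ to the outward normal derivative of its harmonic extension. Its eigenvalues $0=\sigma_1<\sigma_2\le\dots$ are the Steklov eigenvalues, and we put $N(\sigma)=\#\{k:\sigma_k<\sigma\}$. The eigenvalues of the positive Laplacian $\Delta_M$ are denoted by $0=\lambda_1\le\lambda_2\le\dots$.

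If $M$ is smooth, then
\begin{equation}\label{A}
\sup_k\big|\sigma_k-\sqrt{\lambda_k}\big|<\infty,
\end{equation}
and the sharp Weyl law holds:
\begin{equation}\label{B}
N(\sigma)=(2\pi)^{-n}\vol(\mathbb B^n)\vol(M)\,\sigma^n+O(\sigma^{n-1}).
\end{equation}
The latter is equivalent to $\sigma_k=w_k+O(1)$, where $w_k=2\pi\big(k/(\vol(\mathbb B^n)\vol(M))\big)^{1/n}$.

For non-smooth boundaries, \eqref{A} has been approached through the Rellich--Pohozhaev identity, by H\"ormander \cite{Hor} and later in \cite{PS,Xi,CGH}. The following result of Girouard, Karpukhin, Levitin and Polterovich is our starting point.

\begin{theorem}[\cite{GKLP}]\label{old}
Property \eqref{A} holds if $M$ is $C^{1,1}$. Property \eqref{B} holds if $M$ is $C^{2,\alpha}$ for some $\alpha>0$, or if $d=2$ and $M$ is $C^{1,1}$.
\end{theorem}

To our knowledge, these are still the weakest assumptions on the H\"older scale under which \eqref{A} and \eqref{B} have been proved. Weyl's law with remainder $o(\sigma^n)$ is now known for Lipschitz domains \cite{KLP,Ro}. Piecewise smooth boundaries are treated in \cite{Iv18,LPPS}; for recent work on non-smooth planar domains see \cite{GW} and the references there.

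\subsection{The critical H\"older exponent}
The Rellich--Pohozhaev argument needs a Lipschitz normal field. Our main result shows that its conclusion does not.

\begin{theorem}\label{main}
Let $d\ge3$, and put
\[
\alpha_3=\tfrac56,\qquad \alpha_4=\tfrac23,\qquad \alpha_d=\tfrac12\quad\text{for }d\ge5 .
\]
If $\Omega\subset X$ is a bounded domain with $C^{1,\alpha}$ boundary and $\alpha>\alpha_d$, then both \eqref{A} and \eqref{B} hold.
\end{theorem}

The exponent $1/2$ cannot be lowered, even for Euclidean domains.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[\normalfont(a)] Let $d\ge3$ and $0<\alpha<1/2$. Every smooth bounded domain in $X$ is a $C^{1,\alpha}$-limit of $C^{1,\alpha}$ domains for which both \eqref{A} and \eqref{B} fail.
\item[\normalfont(b)] Let $d\in\{2,3\}$ and $0<\alpha<2/d$. Then both \eqref{A} and \eqref{B} fail for some $C^{1,\alpha}$ domain in $\R^2\times\mathbb T^{d-2}$.
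\end{enumerate}
\end{theorem}

\begin{remark}
Thus the critical exponent equals $1/2$ for all $d\ge5$. For $d=4$ we only locate it in $[1/2,2/3]$, and for $d=3$ in $[2/3,5/6]$. The case $d=2$ is included for comparison: there Theorem \ref{old} is already optimal on the H\"older scale. Unlike \cite{PS,CGH,GKLP}, we do not obtain an explicit constant in \eqref{A}.
\end{remark}

\subsection{The method}
At frequency $\sigma$, the operator $\mathcal D$ differs from $\sqrt{\Delta_M}$ by an oscillating term of size $\sigma^{1-\alpha}$, so a comparison of quadratic forms cannot give \eqref{A}. We show that this term can be neglected outside a subspace of dimension $o(\sigma^{n-1})$. This is a Hilbert--Schmidt estimate, and so is quadratic in the perturbation; the exponent $1/2$ comes from there. The estimate uses the transversality of waves travelling in different directions. It is proved by induction on the angle between them.

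Several ingredients have a history. Harmonic coordinates are used as in \cite{DK}; for related gains in the intrinsic regularity of rough submanifolds see \cite{CDS,MR}. Our reduction to the boundary resembles the effective Hamiltonian of \cite{PP}. Quadratic bounds for perturbations of a Fermi sea appear in \cite{FLLS}. Localisation to an angle $\theta$ for a time $\theta$ is familiar from the study of Lipschitz metrics \cite{KST}. We also use Combes--Thomas weights \cite{CT}, spectral averaging \cite{CH} and Nash's corrugations \cite{Na}.

\subsection{Plan of the paper}
In \S\ref{s2} we reduce Theorem \ref{main} to Proposition \ref{count}, which concerns an operator on $M$. The main estimates are proved for model operators on $\R^n$ in \S\ref{s3}, and Proposition \ref{count} is deduced from them in \S\ref{s4}. In \S\ref{s5} we prove Theorem \ref{sharp} and state some open problems.

Throughout, $\sigma$ is large and implied constants do not depend on it. For an operator, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $O(a)$ refers to the operator norm. We write $H^{\pm1}_\sigma$ for the Sobolev spaces with norms $\|(1+\sigma^{-2}\Delta)^{\pm1/2}u\|$. In \S\S\ref{s2}--\ref{s4} we assume, as we may, that $\alpha_d<\alpha<1$.

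\section{Reduction to an operator on the boundary}\label{s2}

\subsection{The intrinsic metric}
\begin{lemma}\label{metric}
There is a smooth atlas on $M$ in which the inclusion $\iota:M\to X$ is $C^{1,\alpha}$ and the induced metric is $C^{1,2\alpha-1}$.
\end{lemma}

\begin{proof}
The induced metric is $C^\alpha$, so it has harmonic coordinates $y^i$ of class $C^{1,\alpha}$ \cite[Chapter 3]{Ta}. Fix $p$ in such a chart. In normal coordinates of $X$ at $p$, write $M$ as a graph over $T_pM$, with coordinate $x$. The induced metric is quadratic in the gradient of the graph. Hence on $\{|x|\le r\}$ we have $|g_{ij}-\delta_{ij}|\lesssim r^{2\alpha}$ and $[g_{ij}]_{C^\alpha}\lesssim r^\alpha$, uniformly in $p$.

A function $w=y^i$ therefore solves $\sum\partial_j^2w=\operatorname{div}F$, where $F$ satisfies the same two bounds. Split $F=\sum F_r$ over dyadic annuli, and let $w_r$ be the Newtonian potential of $\operatorname{div}F_r$. Then $|\nabla w_r|\lesssim r^{2\alpha}$ everywhere, and $|\nabla^{1+j}w_r|\lesssim r^{2\alpha-j}$ for $|x|\le r/4$. So $\nabla w_r$ differs from its first order Taylor polynomial at $0$ by $O(\min\{r^{2\alpha-2}|x|^2,r^{2\alpha-1}|x|\})$. Since $1<2\alpha<2$, summation shows that $\nabla w$ is affine up to $O(|x|^{2\alpha})$.

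It follows that $\langle\nabla y^i,\nabla y^j\rangle$ is affine in $x$, and hence in $y$, up to $O(|y-y(p)|^{2\alpha})$. This holds uniformly in $p$, so the metric is $C^{1,2\alpha-1}$ in harmonic coordinates. By Schauder theory their transition maps are $C^{2,2\alpha-1}$. Any smooth atlas that is $C^{2,2\alpha-1}$-compatible with them has the required properties.
\end{proof}

By \cite[Theorem 3.1]{Iv00} (see also \cite{Zi}), the Laplacian of a $C^{1,\beta}$ metric on a closed manifold obeys the sharp Weyl law for every $\beta>0$. Consequently
\begin{equation}\label{ivrii}
\#\{k:\lambda_k<\sigma^2\}=(2\pi)^{-n}\vol(\mathbb B^n)\vol(M)\,\sigma^n+O(\sigma^{n-1}).
\end{equation}

\subsection{A collar}
Write $C^{\alpha-1}$ for the Besov space $B^{\alpha-1}_{\infty,\infty}$. Let $\mathcal Z$ be the class of families $(f_t)_{0<t\le t_0}$ on $M$ such that
\[
\|f_t\|_{L^\infty}\lesssim t^\alpha,\qquad \|f_t\|_{C^{\alpha-1}}\lesssim t.
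\]
Since $2\alpha>1$, this class is stable under multiplication by $C^\alpha$ functions, and it contains every family that is $O(t)$ or $O(t^{2\alpha})$ in $L^\infty$.

\begin{lemma}\label{collar}
A neighbourhood of $M$ in $\overline\Omega$ is $C^1$-diffeomorphic to $M\times[0,t_0]$ in such a way that the Dirichlet integral becomes
\[
\int_0^{t_0}\!\!\int_M\big(|\nabla U|^2+\mathsf E_t[\nabla U]\big)\,dv_M\,dt,\qquad \mathsf E\in\mathcal Z .
\]
Here $\nabla$ refers to the product metric, and $\mathsf E_t$ is a quadratic form with $|\mathsf E_t|\le1/2$.
\end{lemma}

\begin{proof}
Embed a neighbourhood of $\overline\Omega$ isometrically in a Euclidean space, and let $\pi$ be the nearest point projection onto it. Let $\mathbf n$ be the inward normal. Let $S_t$ be smoothing at scale $t$ on $M$, defined by a partition of unity and an even mollifier. Put $\Phi(\cdot,t)=\pi(S_t\iota+tS_t\mathbf n)$.

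In charts, the components of $d(S_t\iota+tS_t\mathbf n)-(d\iota,\mathbf n)$ are, up to $O(t)$, smooth multiples of convolutions $k_t*f$. Here $f\in C^\alpha$, and $k_t$ is the dilate of a compactly supported measure of mean zero. The part of $k_t*f$ at frequency $\nu$ is $O(\min\{1,t\nu\}\nu^{-\alpha})$, so these families lie in $\mathcal Z$. Hence $d\Phi-(d\iota,\mathbf n)\in\mathcal Z$, and $\Phi$ is a $C^1$ diffeomorphism for small $t_0$. Finally, $\mathsf E_t$ is a smooth function of $d\Phi$ vanishing at $(d\iota,\mathbf n)$, and Taylor's formula gives $\mathsf E\in\mathcal Z$.
\end{proof}

\subsection{The effective operator}
Put $\mathsf D=(\sigma^{-1}\nabla_M,-1)$ and
\[
V=\sigma^2\int_0^{t_0}\mathsf E_t\,e^{-2\sigma t}\,dt,\qquad \bV=\mathsf D^*V\mathsf D:H^1_\sigma\to H^{-1}_\sigma .
\]
By Lemma \ref{collar},
\begin{equation}\label{V}
\|V\|_{L^\infty}\lesssim\sigma^{1-\alpha},\qquad \|V\|_{C^{\alpha-1}}\lesssim1 .
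\end{equation}
For a small constant $c_0>0$, to be fixed in \S\ref{s4}, let
\[
H_0=\frac{\Delta_M-\sigma^2}{2\sigma},\qquad P=\one(|H_0|\le c_0\sigma),\qquad H=H_0+P\bV P .
\]
We write $n_-$ for the number of negative eigenvalues.

\begin{prop}\label{reduce}
There is a constant $C$ such that $n_-(H+C)\le N(\sigma)\le n_-(H-C)$.
\end{prop}

\begin{proof}
Let $\Lambda=\sqrt{\Delta_M}$, $U_0=e^{-t\Lambda}u$ and $\mathcal E[u]=\iint\mathsf E_t[\nabla U_0]$. We claim that
\[
\langle\mathcal Du,u\rangle=\langle\Lambda u,u\rangle+\mathcal E[u]+O(\|u\|^2).
\]
For the upper bound, use a cut-off of $U_0$ as a trial function. For the lower bound, restrict the harmonic extension to the collar and write it as $U_0+W$, so that $W=0$ at $t=0$. Green's formula gives $|\iint\nabla U_0\cdot\nabla W|\lesssim\|u\|\|\nabla W\|$. The cross term containing $\mathsf E_t$ obeys the same bound, because $\iint t^{2\alpha}|\nabla U_0|^2\lesssim\|u\|^2$. Both terms are absorbed by the energy of $W$, which proves the claim.

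Next, $|\mathcal E[u,u']|\lesssim\|\Lambda^{(1-\alpha)/2}u\|\|\Lambda^{(1-\alpha)/2}u'\|$, and $\Lambda^{1-\alpha}\lesssim\sigma^{-\alpha}|\Lambda-\sigma|$ on $\Ran(1-P)$. Hence
\[
|\mathcal E[u]-\mathcal E[Pu]|\le\tfrac12\langle|\Lambda-\sigma|(1-P)u,u\rangle+C\sigma^{1-2\alpha}\|Pu\|^2 .
\]
This error cannot change the sign of $\Lambda-\sigma$ on $\Ran(1-P)$, so it remains to consider $\Ran P$.

There we substitute $u=((\Lambda+\sigma)/2\sigma)^{1/2}w$, which turns $\Lambda-\sigma$ into $H_0$. Replacing $U_0$ by $e^{-\sigma t}w$ turns $\mathcal E[u]$ into $\langle\bV w,w\rangle$, with an error $O(\sigma^{-\alpha}\|H_0w\|\|w\|)$. We have $\|H_0w\|\lesssim\sigma^{1/2}\||H|^{1/2}w\|+\sigma^{1-\alpha}\|w\|$. So the resulting form lies between the two forms $H\pm(\frac12|H|+C)$, and the proposition follows.
\end{proof}

\begin{prop}\label{count}
We have $n_-(H)=n_-(H_0)+O(\sigma^{n-1})$. For every fixed $C$, the operator $H$ has $O(\sigma^{n-1})$ eigenvalues in $[-C,C]$.
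\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{reduce} and \ref{count}, together with \eqref{ivrii}, give \eqref{B}. Then $\sigma_k$ and $\sqrt{\lambda_k}$ are both $w_k+O(1)$, which gives \eqref{A}.
\end{proof}

\section{Estimates for model operators}\label{s3}

\subsection{Bounds modulo finite rank}
Put
\[
\kappa=\alpha-\alpha_d,\qquad \delta=\sigma^{-\kappa/4},\qquad \mathfrak r=\sigma^{n-1-\kappa/2},\qquad L=\sigma^\varepsilon .
\]
Exponents $C$ in $L^C$ will depend only on $n$. We take $\varepsilon>0$ so small that each product $L^C\delta$ below is a negative power of $\sigma$.

Write $T\prec a$ if $T=T_1+T_2$ with $\|T_1\|\le a\log^{O(1)}\sigma$ and $\rank T_2\le\mathfrak r\log^{O(1)}\sigma$. Write $T\prec_2a$ if the bound on $T_1$ is instead $\|T_1\|_2\le a\sqrt{\mathfrak r}\log^{O(1)}\sigma$. Removing the $\lceil\mathfrak r\rceil$ largest singular values shows that $T\prec_2a$ implies $T\prec a$. Both relations survive sums of $O(\log\sigma)$ terms. If $T\prec a$ and $T'\prec a'$, then $TT'\prec aa'$, and this holds with $\prec_2$ if it does for one factor.

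For a self-adjoint $A$ and a \emph{level} $\eta\in[1,\sigma]$, put
\[
f_\eta(A)=\eta(A^2+\eta^2)^{-1},\qquad G_\eta(A)=(A^2+\eta^2)^{-1/2}+\sigma^{-1}.
\]
Then
\begin{equation}\label{G}
G_\eta\asymp\sigma^{-1}+\sum_{\eta'=2^j\eta\le\sigma,\ j\ge0}f_{\eta'},\qquad G_{\eta'}\le G_\eta\le\frac{\eta'}{\eta}G_{\eta'}\quad\text{for }\eta\le\eta' .
\end{equation}
If $B$ acts from the space of $A$ to the space of $A'$, put $[B]_\eta=G_\eta(A')^{1/2}BG_\eta(A)^{1/2}$. We say that a map $J$ with $\|J\|\lesssim1$ \emph{transfers $A$ to $A'$ at level $\eta$} if
\[
G_\eta(A')^{-1/2}JG_\eta(A)^{1/2}\prec1 .
\]
Transfers can be composed. If $J$ and $J'$ are transfers, then $[J'^*BJ]_\eta$ inherits the $\prec$ and $\prec_2$ bounds of $[B]_\eta$.

\begin{lemma}\label{transfer}
Suppose that $\|J\|\lesssim1$ and $A'J-JA=B_1+B_2J$, where $[B_1]_\eta\prec1$ and $[B_2]_\eta\prec L^C\delta$. Then $J$ transfers $A$ to $A'$ at level $\eta$. In particular, this is so if $\|A'J-JA\|\lesssim\eta$.
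\end{lemma}

\begin{proof}
Let $R,R'$ be the resolvents of $A,A'$ at $i\eta'$, where $\eta'\ge\eta$, and let $G=G_\eta(A)$, $G'=G_\eta(A')$. Put $Y=G'^{-1/2}JR$ and $Z=G'^{-1/2}R'G'^{-1/2}$. The identity $JR=R'J+R'(B_1+B_2J)R$ gives
\[
Y=G'^{-1/2}R'J+Z[B_1]_\eta G^{-1/2}R+Z[B_2]_\eta Y .
\]
Here $\|Z\|\le1$, and $G^{-1/2}R$ and $G'^{-1/2}R'$ have norm at most $\eta'^{-1/2}$. Up to an admissible finite rank, $\|[B_2]_\eta\|\le1/2$. Solving for $Y$ gives $Y\prec\eta'^{-1/2}$. Since $\eta'RR^*=f_{\eta'}(A)$ and $G'^{-1}\le\sigma$, the claim follows from \eqref{G}.
\end{proof}

\subsection{Models and perturbations}\label{models}
We now work on $\R^n$. Put $D=-i\nabla$, and identify functions of $\xi$ with Fourier multipliers. Let $g$ be a Lipschitz symmetric matrix function with $|g-I|\le\theta_0$, where $\theta_0$ is a small constant depending on $n$. Put
\[
h=\frac{D\cdot gD-\sigma^2}{2\sigma},\qquad p(x,\xi)=\frac{\xi\cdot g(x)\xi-\sigma^2}{2\sigma}.
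\]
Let $V$ have fixed compact support and satisfy \eqref{V}. Its Littlewood--Paley pieces $V_\nu$, $\nu=1,2,4,\dots$, decay rapidly at infinity and have norm $O(\nu^{1-\alpha})$ in $L^2\cap L^\infty$. Put $V_{\le\mu}=\sum_{\nu\le\mu}V_\nu$ and $\bV_{\le\mu}=\mathsf D^*V_{\le\mu}\mathsf D$. The scales to be used are
\[
\mu_j=\theta_0\sigma L^{-j},\qquad 0\le j\le j_*,
\]
where $\mu_{j_*}$ is the last one that is at least $\sigma^{2/3}$. Note that $j_*$ is bounded.

A \emph{$\mu$-family} is a finite family of smooth functions of $\xi$, or of $(\xi,\xi')$, with two properties. Their derivatives of order $l$ are uniformly $O(\mu^{-l})$, and each cube of side $\mu$ meets boundedly many of their supports. A \emph{bump} at scale $\mu$ is a single such function supported in a cube of side $O(\mu)$.

For $\mu=\mu_j$, take a grid of cubes $c$ of side $\mu$ with centres $\xi_c$. Fix real $\mu$-families of bumps $\chi_c,\chi_{c,1},\chi_{c,2},\chi_{c,3}$ centred at $\xi_c$, each equal to one on the $4\mu$-neighbourhood of the support of the previous one. For $j\ge1$ we require $\sum\chi_c^2=1$ on the annulus $\mathcal A=\{\sigma/3\le|\xi|\le3\sigma\}$. For $j=0$ we require this on $\{\sigma/2\le|\xi|\le2\sigma\}$, with all supports in the interior of $\mathcal A$.

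Let $h_\mu$ be obtained from $h$ by mollifying $g$ so that its spectrum lies in the ball of radius $\mu$. This changes $g$ by $O(1/\mu)$ and $\nabla g$ by $O(1)$. Therefore
\begin{equation}\label{comm}
\|(h-h_\mu)\one(|D|\le4\sigma)\|+\|[h_\mu,\chi_{c,l}]\|\lesssim\sigma/\mu .
\end{equation}
Since $[h_\mu,\chi_c]=[h_\mu,\chi_c]\chi_{c,1}$, the whole column $([h,\chi_c])_c$ has norm $O(\sigma/\mu)$.

A \emph{model of scale $\mu$} is an operator
\[
A=\bigoplus_i\big(h+\psi_i\bV_{\le\mu}\psi_i\big),
\]
where $(\psi_i)$ is a real $\mu$-family supported in $\mathcal A$.

Let $\Op(W,m)$ be the operator with kernel $\widehat W(\xi-\xi')m(\xi,\xi')$ in Fourier space. A \emph{perturbation of order $\nu$} between two models is a matrix $B=(\Op(W,m_{ii'}))$, where $(m_{ii'})$ is a $\nu$-family supported in $\mathcal A\times\mathcal A$. We consider two kinds.
\begin{itemize}
\item $B$ is \emph{forward} if $\nu\le\mu_0$, $W$ is an entry of $V_\nu$, and $|\xi-\xi'|\asymp\nu$ on the supports (or $|\xi-\xi'|\lesssim1$ if $\nu=1$).
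\item $B$ is \emph{backward} if $W$ is an entry of $V-V_{\le\mu_0}$, and $|\xi+\xi'|\asymp\nu$ and $|\xi-\xi'|\gtrsim\sigma$ on the supports.
\end{itemize}
Cut $m$ into pieces supported in products of cubes of side $\mu\le\nu$, and expand each piece in a Fourier series. Each block of $B$ then becomes a rapidly convergent sum of operators $\chi W\chi'$, where $\chi,\chi'$ are bumps at scale $\mu$ with polynomially growing seminorms. With $\mu=\nu$, Schur's test gives $\|B\|\lesssim\|W\|_{L^\infty}$.

\subsection{Frozen operators}
Let $\mu=\mu_j=\theta\sigma$ with $j\ge1$. Take a partition of unity $\sum\phi_Q=1$ adapted to cubes $Q\subset\R^n$ of side $\theta$ with centres $x_Q$. Let $\tilde\phi_Q$ be similar cut-offs, equal to one on the $\theta$-neighbourhood of $\supp\phi_Q$. Cutting off $g-g(x_Q)$ and mollifying, we obtain $g_Q$ with spectrum in the ball of radius $\mu$ such that
\[
|g_Q-g(x_Q)|\lesssim\theta,\qquad|\nabla g_Q|\lesssim1,\qquad |g_Q-g|\lesssim1/\mu\ \text{ on }\supp\tilde\phi_Q .
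\]
Let $h_Q$ and $p_Q$ correspond to $g_Q$.

Given a model $A$ of scale at least $\mu$, define for each triple $(i,c,Q)$
\begin{gather*}
e=p(x_Q,\xi_c),\qquad v=\partial_\xi p(x_Q,\xi_c),\qquad \cL=p_Q(x,\xi_c)+v\cdot(D-\xi_c),\\
\bV_{ic}=\psi_i\chi_{c,1}\bV_{\le\mu}\chi_{c,1}\psi_i,\qquad E=\chi_{c,3}(h_Q-\cL)\chi_{c,3}+\bV_{ic},\qquad K_{icQ}=\cL+E .
\end{gather*}
Since $\mu\ge\sigma^{2/3}$, we have $\sigma/\mu\le\mu\theta$ and $\mu^{1-\alpha}=o(\mu\theta)$. Expanding $h_Q$ about $\xi_c$ gives the kernel bound
\begin{equation}\label{E}
|E(x,y)|\le C_N\,\mu\theta\cdot\mu^n\langle\mu(x-y)\rangle^{-N}\qquad\text{for all }N.
\end{equation}
Call $c$ \emph{far} if $|e|>C_1\mu$, where $C_1$ is a large constant, and \emph{near} otherwise. For far cubes we modify $K_{icQ}$ by multiplying its term $v\cdot(D-\xi_c)$ by $\chi_{c,3}$. Then $|K_{icQ}|\ge|e|/2$.

In both cases $K_{icQ}\chi_{c,2}=(h_Q+\bV_{ic})\chi_{c,2}$. Hence
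\begin{multline*}
K_{icQ}\chi_{c,2}\tilde\phi_Q-\chi_{c,2}\tilde\phi_Q(h+\bV_{ic})\\
=[h_Q,\chi_{c,2}]\tilde\phi_Q+\chi_{c,2}\big((h_Q-h)\tilde\phi_Q+[h,\tilde\phi_Q]+[\bV_{ic},\tilde\phi_Q]\big).
\end{multline*}
Arguing as for \eqref{comm}, and using the bounded overlap of the $\tilde\phi_Q$, we see that this column in $Q$ has norm $O(\sigma/\mu)$. By Lemma \ref{transfer},
\begin{equation}\label{freeze}
(\chi_{c,2}\tilde\phi_Q)_Q\ \text{ transfers }\ \bigoplus_{i,c}(h+\bV_{ic})\ \text{ to }\ K_j(A):=\bigoplus_{i,c,Q}K_{icQ}\ \text{ at level }\sigma/\mu .
\end{equation}
We put $\cJ_j=(\chi_{c,2}\tilde\phi_Q\chi_c)_{c,Q}$.

At the top scale $\mu_0$ we make the same construction with $Q=\R^n$ and $\psi_i=1$, with $I$ in place of $g(x_Q)$, and with every cube treated as near. This gives operators $K_c$ satisfying \eqref{E} with $\theta=\theta_0$ and constants independent of $\theta_0$. Put $\bV_c=\chi_{c,1}\bV_{\le\mu_0}\chi_{c,1}$. By \eqref{comm}, $\chi_{c,2}$ transfers $K_c$ to the model $h+\bV_c$ at every level.

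\begin{lemma}\label{speed}
Let $K=\cL+E$ be near, and let $\omega,\omega'\subset\R^n$. If $\dist(\omega',\omega+sv)\ge C\theta|s|+r$, then
\[
\|\one_{\omega'}e^{-isK}\one_\omega\|\le C_N\langle\mu r\rangle^{-N}.
\]
\end{lemma}

\begin{proof}
Let $r'$ be the distance in question. We may assume $\mu r'\ge1$, and we put $\rho=(r'/\mu)^{1/2}$. Cutting off the kernel of $E$ at $|x-y|=\rho$ changes the propagator by $O(|s|\mu\theta(\mu\rho)^{-N})=O((\mu r')^{1-N/2})$.

The weight $w_s=\exp(\min\{r',\dist(x,\omega+sv)\}/\rho)$ is transported by $\cL$. For the truncated kernel, \eqref{E} gives $\|w_sEw_s^{-1}-E\|\le C'\theta/\rho$. Gronwall's inequality now bounds the norm by $\exp((C'\theta|s|-r')/\rho)$. This is at most $\exp(-\frac12\sqrt{\mu r'})$ if $C\ge2C'$.
\end{proof}

Let $\chi$ be a bump at scale $\nu\le\mu$, and put $\Gamma_s=\{z:|z-sv|\le C\theta|s|\}$. Applying the lemma to translates of $\check\chi$ gives
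\begin{equation}\label{kernel}
|(\bar\chi e^{-isK}\chi)(y,y')|\le C_N\nu^n\langle\nu\dist(y-y',\Gamma_s)\rangle^{-N}.
\end{equation}
As $|v|\asymp1$ and $\theta_0$ is small, this is $O(\nu^n\langle\nu s\rangle^{-N})$ on the diagonal. Since $f_\eta(K)=\frac12\int e^{-\eta|s|}e^{-isK}ds$, every $b\in L^2$ satisfies
\begin{equation}\label{wegner}
\|f_\eta(K)^{1/2}\chi b\|_2^2\lesssim\nu^{n-1}\|b\|_{L^2}^2 .
\end{equation}

\subsection{The Hilbert--Schmidt estimate}
\begin{lemma}\label{HS}
Let $j\ge1$. Let $B$ be a perturbation of order $\nu\in[L\mu_j,L^2\mu_j]$ between models $A,A'$ of scale at least $\mu_j$. Then $B=\cJ_j^*\hat B\cJ_j$ up to a Hilbert--Schmidt error $O(\sigma^{-\infty})$, where, relative to $K_j(A)$ and $K_j(A')$,
\[
\|[\hat B]_1\|_2^2\le
\begin{cases}
L^C\sigma^{n-1}\nu^{1-2\alpha}&\text{if $B$ is forward},\\
L^C\sigma^{n-2\alpha}(\nu/\sigma)^{n-3}&\text{if $B$ is backward}.
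\end{cases}
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_j=\theta\sigma$. Let $\hat B$ be diagonal in $Q$, with blocks $\chi_c\Op(W\phi_Q,m_{ii'})\chi_{c'}$. Their kernels decay rapidly at the scale $1/\mu\le\sigma^{-1/3}\theta$, which gives the stated representation.

Each $c$ is paired with at most $L^C$ cubes $c'$, and each pair $(c,c')$ with boundedly many $(i,i')$. By the Fourier expansion in \S\ref{models}, it suffices to sum over $Q,c,c'$ a bound for
\[
S=\|G_1(K)^{1/2}TG_1(K')^{1/2}\|_2^2,\qquad T=\chi b\chi' .
\]
Here $K,K'$ are the frozen operators for $c,c'$. The function $b$ is the part of $W\phi_Q$ with spectrum within $O(\mu)$ of $\xi_c-\xi_{c'}$.

\emph{Step 1: far cubes.} If $c$ or $c'$ is far, then \eqref{G} and \eqref{wegner} give
\begin{equation}\label{far}
S\lesssim\frac{L\mu^n\|b\|_{L^2}^2}{(\mu+|e|)(\mu+|e'|)} .
\end{equation}
We have $\sum_c\mu^n(\mu+|e|)^{-2}\lesssim\sigma^{n-1}/\mu$ and $\sum_Q\|W\phi_Q\|_{L^2}^2\lesssim\|W\|_{L^2}^2$. So in the forward case these blocks contribute at most $L^C\sigma^{n-1}\nu^{1-2\alpha}$.

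\emph{Step 2: transversality.} Let both cubes be near. By \eqref{G}, $S$ is controlled by the sum over dyadic $\eta,\eta'\le\sigma$ of
\[
S(\eta,\eta')=\tr\big(f_\eta(K)Tf_{\eta'}(K')T^*\big).
\]
The term $\sigma^{-1}$ in \eqref{G} is dominated by the one with $\eta\asymp\sigma$, because $K=O(\sigma)$ on the support of $\chi$.

Both $\xi_c$ and $\xi_{c'}$ lie within $O(\mu)$ of the ellipsoid $p(x_Q,\cdot)=0$, and $|\xi_c\pm\xi_{c'}|\gtrsim L\mu$. Hence the lines $\R v$ and $\R v'$ make an angle $\gtrsim L\theta$. This gives $\dist(\Gamma_s,-\Gamma'_{s'})\gtrsim L\theta(|s|+|s'|)$. By \eqref{kernel} and Schur's test,
\[
|\tr(e^{-isK}Te^{-is'K'}T^*)|\le C_N\mu^n\|b\|_{L^2}^2\langle L\mu\theta(|s|+|s'|)\rangle^{-N}.
\]
The trace is the Fourier transform of a positive measure on $\R^2$, and $S(\eta,\eta')$ is the integral of $f_\eta\otimes f_{\eta'}$ against that measure. We may therefore cut off $\hat f_\eta$ and $\hat f_{\eta'}$ smoothly at $|s|\asymp1/(\mu\theta)$, with an error $O(\sigma^{-\infty})\|b\|_{L^2}^2$. After the cut-off, $f_\eta$ is bounded by $Cf_{\max\{\eta,\mu\theta\}}$. Thus we may assume that $\eta,\eta'\ge\mu\theta$.

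\emph{Step 3: the backward case.} Now \eqref{wegner} and $f_{\eta'}\le1/(\mu\theta)$ give $S\le L^C\mu^{n-2}\theta^{-1}\|b\|_{L^2}^2$. By \eqref{far}, this also holds for far cubes. Since $\xi_c-\xi_{c'}=2\xi_c+O(\nu)$, the spectra of the functions $b$ with given $Q$ overlap at most $L^C$ times. The total is at most $L^C\mu^{n-2}\theta^{-1}\sigma^{2-2\alpha}$, as required.

\emph{Step 4: the forward case.} Here $|\xi_c-\xi_{c'}|\lesssim L^2\mu$, so we can compare both $K$ and $K'$ with the operator $\cL$ of the cube $c$. Taylor's formula, \eqref{E} and $\sigma/\mu\le\mu\theta$ give
\[
\|K\chi-\chi\cL\|\lesssim\mu\theta,\qquad\|\chi'K'-\cL\chi'\|\lesssim L^4\mu\theta .
\]
Hence
\[
(K-i\eta)^{-1}\chi=O(1)\,\Theta(\cL-i\eta)^{-1},\qquad \chi'(K'-i\eta')^{-1}=(\cL-i\eta')^{-1}O(L^4).
\]
Here $\Theta$ projects onto the frequencies whose component orthogonal to $v$ is within $O(\mu)$ of that of $\xi_c$. It can be inserted because $g_Q$ is band-limited.

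The operator $(\cL-i\eta)^{-1}b(\cL-i\eta')^{-1}$ acts separately on each line parallel to $v$. On such a line, multiplication by a unimodular function conjugates $\cL$ to $v\cdot D$ and leaves $b$ unchanged. The factor $\Theta$ contributes $O(\mu^{n-1})$ to the squared Hilbert--Schmidt norm. By Plancherel's theorem and $f_\eta*f_{\eta'}=\pi f_{\eta+\eta'}$,
\[
S(\eta,\eta')\lesssim L^8\mu^{n-1}\int_{|q|\asymp\nu}|\widehat{W\phi_Q}(q)|^2f_{\eta+\eta'}(v\cdot q)\,dq .
\]
Since $n\ge2$, the number of near cubes with $|v\cdot q|\le\rho|q|$ is $O((\rho+\theta)\theta^{1-n})$. As $\eta\ge\mu\theta$, it follows that $\sum_cf_{\eta+\eta'}(v\cdot q)\lesssim\theta^{1-n}/\mu$. The total is at most $L^C\sigma^{n-1}\mu^{-1}\nu^{2-2\alpha}$, which completes the proof.
\end{proof}

\subsection{Induction on scales}
\begin{prop}\label{induction}
If $A$ is a model of scale $\mu_j$ and $l\ge\max\{j,1\}$, then $\cJ_l$ transfers $A$ to $K_l(A)$ at level $\sigma/\mu_l$.
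\end{prop}

\begin{proof}
We first record what the conclusion gives for a forward perturbation $B$ of order $\nu$. If $\nu<L\mu_{j_*}\le L^2\sigma^{2/3}$, then, with no hypothesis,
\begin{equation}\label{low}
\|B\|\lesssim\nu^{1-\alpha}\le L^C\delta\,\sigma/\nu .
\end{equation}
Otherwise choose $l$ with $L\mu_l\le\nu\le L^2\mu_l$. If the conclusion is known for this $l$ and for both models, then Lemma \ref{HS}, \eqref{G} and $\nu^{1-2\alpha}\le\sigma^{-\kappa}$ give
\begin{equation}\label{forward}
[B]_{\sigma/\nu}\prec_2L^C\delta .
\end{equation}
In either case $[B]_{\sigma/\nu}\prec L^C\delta$.

We now use downward induction on $j$. Let $A$ have scale $\mu_j$.

Suppose first that $j<j_*$, and let $A^-$ be obtained from $A$ by replacing $\bV_{\le\mu_j}$ with $\bV_{\le\mu_{j+1}}$. This is a model of scale $\mu_{j+1}$. The difference $A-A^-$ is a sum of forward perturbations of orders $\nu\in(\mu_{j+1},\mu_j]$. By the induction hypothesis and \eqref{G}, $[A-A^-]_\eta\prec L^C\delta$ relative to $A^-$ for all $\eta\ge\sigma/\mu_j$. By Lemma \ref{transfer}, the identity transfers $A$ to $A^-$ at these levels. Since $K_l(A)=K_l(A^-)$ for $l>j$, this proves the proposition for $l>j$.

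It remains to treat $l=j\ge1$. By the previous paragraph, or by \eqref{low} if $j=j_*$, the bound $[B]_{\sigma/\nu}\prec L^C\delta$ is now available for all $\nu\le\mu_j$ between any two models of scale $\mu_j$. The operator $\hat A=\bigoplus_{i,c}(h+\bV_{ic})$ is such a model. For $J=(\chi_c)_c$, the entries of $\hat AJ-JA$ are
\[
[h,\chi_c]+\psi_i[\bV_{\le\mu_j},\chi_c]\psi_i .
\]
The first terms form an operator of norm $O(\sigma/\mu_j)$. In the second terms, the contribution of $V_\nu$ carries the factor $\chi_c(\xi')-\chi_c(\xi)$. It is therefore $\nu/\mu_j$ times a bounded number of forward perturbations of order $\nu$. This factor cancels the loss $\mu_j/\nu$ incurred in \eqref{G} on passing from level $\sigma/\nu$ to level $\sigma/\mu_j$. By Lemma \ref{transfer}, $J$ transfers $A$ to $\hat A$ at level $\sigma/\mu_j$. Composing with \eqref{freeze} completes the induction.
\end{proof}

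\subsection{The top scale}
For cubes $c,c'$ of side $\mu_0$, put
\[
B_{cc'}=\big([\bV_{\le\mu_0},\chi_c]-\chi_c(\bV-\bV_{\le\mu_0})\big)\chi_{c'} .
\]
The next proposition is the only place where $\alpha>1/2$ is not enough for $d=3,4$.

\begin{prop}\label{top}
We have $B_{cc'}=B'+B''$, where $\|B'\|\le L^C\delta$ and $[B'']_1\prec_2L^C\delta$ relative to $K_c$ and $K_{c'}$.
\end{prop}

\begin{proof}
All the operators $B$ below satisfy $B=\chi_{c,2}B\chi_{c',2}$. Hence bounds relative to the models $h+\bV_c$ and $h+\bV_{c'}$ carry over to $K=K_c$ and $K'=K_{c'}$.

The commutator term is a sum of forward perturbations of orders $\nu\le\mu_0$, each multiplied by $O(\nu/\sigma)$. Those with $\nu<\nu_*:=L\mu_{j_*}$ make up $B'$, by \eqref{low}. The others are covered by \eqref{forward} and \eqref{G}.

We decompose the remaining term dyadically in $|\xi+\xi'|$. Note that $2\alpha_d=1+(4-n)_+/3$. For the piece $B$ with $|\xi+\xi'|\lesssim\nu_*$, split $\xi'$ into disjoint cubes of side $\nu_*$. The corresponding parts of $W$ have boundedly overlapping spectra, so \eqref{wegner} gives
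\[
\|[B]_1\|_2^2\lesssim\|G_1(K)^{1/2}B\|_2^2\le L^C\nu_*^{n-1}\sigma^{2-2\alpha}\le L^C\sigma^{n-1-\kappa}.
\]

Every other piece $B$ is a backward perturbation of order $\nu\in[\nu_*,C\sigma]$. Let $\eta=\max\{1,\sigma/\nu\}\le\sigma^{1/3}$. We have $\sigma^{1-2\alpha}(\nu/\sigma)^{n-4}\lesssim\sigma^{-\kappa}$. So Lemma \ref{HS} and Proposition \ref{induction} give
\begin{equation}\label{back}
[B]_\eta\prec_2L^C\delta\,\eta^{-1/2}.
\end{equation}
Passing to level $1$ by \eqref{G} would cost a factor $\eta$. We show by averaging that it costs only $\eta^{1/2}$.

Write $T^\tau=e^{-i\tau v\cdot x}Te^{i\tau v\cdot x}$ for $0\le\tau\le\eta$. By \eqref{E}, $K^\tau=K+\tau\mathsf v+O(1)$, where $\mathsf v=i[K,v\cdot x]=|v|^2+O(\theta_0)$ is bounded and positive definite. For $\eta'\le\eta$, the residue theorem gives
\[
\frac1\pi\int_\R f_\eta(\tau)\,f_{\eta'}(K+\tau\mathsf v)\,d\tau=\operatorname{Im}(K-i\eta\mathsf v-i\eta')^{-1}\lesssim f_\eta(K).
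\]
By operator monotonicity of the square root, adding $O(\eta)$ to an operator changes $G_\eta$ by at most a constant factor. With \eqref{G}, this yields
\[
\frac1\eta\int_0^\eta G_1(K^\tau)\,d\tau\lesssim\log\sigma\;G_\eta(K),\qquad G_1(K'^\tau)\lesssim\eta\,G_\eta(K').
\]
Write $B=B_1+B_2$, where $[B_1]_\eta$ is the Hilbert--Schmidt part in \eqref{back} and $B_2$ has small rank. The last two inequalities show that, for some $\tau$,
\[
\|[B_1^{-\tau}]_1\|_2^2=\|G_1(K^\tau)^{1/2}B_1G_1(K'^\tau)^{1/2}\|_2^2\lesssim\eta\log\sigma\,\|[B_1]_\eta\|_2^2 .
\]
Conjugation preserves rank, so $[B^{-\tau}]_1\prec_2L^C\delta$.

Finally, conjugation only translates the multiplier of $B$. Hence $B-B^{-\tau}$ is $O(\eta/\nu)$ times a backward perturbation of order $\nu$. Since $\eta^2\lesssim\nu$, \eqref{back} and \eqref{G} give $[B-B^{-\tau}]_1\prec_2L^C\delta$.
\end{proof}

\section{The proof of Proposition \ref{count}}\label{s4}

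\subsection{Localisation}
Choose finitely many charts and smooth real cut-offs $\phi$ with $\sum\phi^2=1$. We arrange that in each chart the inverse metric agrees near $\supp\phi$ with a matrix $g$ as in \S\ref{models}. Cut off $V$ outside a neighbourhood of $\supp\phi$, and denote the resulting operator on $\R^n$ by $\bV^\phi$. Let $T_\phi u=\phi\,(\det g)^{-1/4}u\in L^2(\R^n)$, so that $\sum T_\phi^*T_\phi=1$. Since the metric is Lipschitz,
\begin{equation}\label{chart}
hT_\phi-T_\phi H_0=O(1),\qquad \bV^\phi T_\phi-T_\phi\bV=O(\sigma^{-\alpha})\qquad\text{from }H^1_\sigma\text{ to }H^{-1}_\sigma .
\end{equation}
Using the cubes of side $\mu_0$, put
\[
\Sigma=\sum_c\chi_c^2,\qquad J=(\chi_cT_\phi)_{\phi,c},\qquad \hat H=\bigoplus_{\phi,c}K_c,\qquad \hat B=\bigoplus_\phi(B_{cc'}).
\]
Let $\hat H_0$ be $\hat H$ with $V=0$. By \eqref{comm} and \eqref{chart},
\begin{equation}\label{free}
\hat H_0J-JH_0=O(1)\qquad\text{from }H^1_\sigma\text{ to }L^2 .
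\end{equation}
Let $\mathcal H=\Ran\one(H_0\le C_0\sigma)$. This space is invariant under $H$ and has dimension $O(\sigma^n)$.

\begin{lemma}\label{local}
If $c_0$ is small and $C_0$ is large, then:
\begin{enumerate}
\item[\normalfont(a)] $(1-\Sigma)T_\phi P=O(1/\sigma)$ from $L^2$ to $H^1_\sigma$;
\item[\normalfont(b)] $\|J\one(H_0>C_0\sigma)\|_2^2\lesssim\sigma^{n-1}$;
\item[\normalfont(c)] on $\mathcal H$ we have $\hat HJ-JH=\hat BJ+O(1)+O(\sigma^{-\alpha})H+\hat HJ\,O(\sigma^{-\alpha})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T=(1-\Sigma)T_\phi P$. By \eqref{comm} and \eqref{chart}, $hT-TH_0=O(1)$ from $L^2$ to $H^{-1}_\sigma$. If $w$ has spectrum outside $\{\sigma/2\le|\xi|\le2\sigma\}$, comparison with $g=I$ gives $\|w\|_{H^1_\sigma}\le C\sigma^{-1}\|hw\|_{H^{-1}_\sigma}$. Hence the norm of $T$ from $L^2$ to $H^1_\sigma$ satisfies $\|T\|\le C'/\sigma+Cc_0\|T\|$.

(b) Let $Z=J\one(H_0>C_0\sigma)$. By \eqref{free}, $Z=\hat H_0ZH_0^{-1}+O(1/\sigma)$. Also $\|\hat H_0Z\|\le C\sigma\|Z\|$, because of the cut-offs $\chi_c$. So $\|Z\|\lesssim1/\sigma$ if $C_0$ is large. The trace norm of $\chi_c(D)\phi(x)$, and hence that of $Z$, is $O(\sigma^n)$. These two bounds give (b).

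(c) Put $\mathcal W=H_0^{-1}(1-P)\bV P$, which is $O(\sigma^{-\alpha})$ from $L^2$ to $H^1_\sigma$. By \eqref{free} and $\hat H-\hat H_0=O(\sigma^{1-\alpha})$,
\[
JP\bV P=J\bV P-JH_0\mathcal W=J\bV P-\hat HJ\mathcal W+O(1).
\]
By \eqref{chart} and (a), up to errors $O(1)$ we have
\[
\chi_cT_\phi\bV P=\chi_c\bV^\phi\Sigma T_\phi P,\qquad \bV_c\chi_cT_\phi P=\bV^\phi_{\le\mu_0}\chi_c\Sigma T_\phi P .
\]
Together with \eqref{free}, this gives $(\hat HJ-JH)P=\hat BJP+\hat HJ\mathcal W+O(1)$. On $\mathcal H\cap\Ran(1-P)$, both $\hat HJ-JH$ and $\hat BJ$ are $O(\sigma^{1-\alpha})$. There $|H|\ge c_0\sigma$, so they have the form $O(\sigma^{-\alpha})H$.
\end{proof}

\subsection{Traces of spectral projections}
For the moment restrict $H$ and $J$ to $\mathcal H$, where $\|H\|\lesssim\sigma$. Since $\|\hat HJ\|\lesssim\sigma$ and $\alpha>1/2$, each of the last three terms $T$ in Lemma \ref{local}(c) satisfies $\|[T]_1\|\lesssim1$. By Proposition \ref{top} and Lemma \ref{transfer}, $J$ transfers $H$ to $\hat H$ at level $1$.

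For $\eta\ge1$, put $\varrho_\eta(x)=\eta/(x-i\eta)$, $P_\eta=\one(|H|\le\eta)$ and
\[
X_\eta=\varrho_\eta(\hat H)J-J\varrho_\eta(H)=-\eta(\hat H-i\eta)^{-1}(\hat HJ-JH)(H-i\eta)^{-1}.
\]
The last three terms in Lemma \ref{local}(c), and the parts $B'$ of $\hat B$, contribute $O(\eta^{-1}+\sigma^{-\alpha})$ to $X_\eta$. The parts $B''$ contribute an operator that is $\prec_21$. This operator is also bounded, because $X_\eta$ is. If $T=T_1+T_2$, then $\|T\|_2^2\le\|T_1\|_2^2+\|T\|^2\rank T_2$. Therefore
\begin{equation}\label{X}
\|X_\eta P_\eta\|_2^2\lesssim(\eta^{-2}+\sigma^{-2\alpha})\rank P_\eta+\mathfrak r\log^{O(1)}\sigma .
\end{equation}

If $\eta\le c_0\sigma$, then $P_\eta\le P$. By Lemma \ref{local}(a) and \eqref{wegner},
\[
\rank P_\eta\lesssim\|J\varrho_\eta(H)P_\eta\|_2^2\lesssim\|\varrho_\eta(\hat H)J\|_2^2+\|X_\eta P_\eta\|_2^2\lesssim\eta\sigma^{n-1}+\|X_\eta P_\eta\|_2^2 .
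\]
For $\eta$ larger than a constant, the first term in \eqref{X} can be absorbed. Using also $\dim\mathcal H\lesssim\sigma^n$, we obtain
\begin{equation}\label{window}
\rank P_\eta\lesssim\eta\sigma^{n-1}\qquad\text{for all }\eta\ge1 .
\end{equation}
This is the second assertion of Proposition \ref{count}.

We return to the whole of $L^2(M)$. Let $\Pi,\hat\Pi,\Pi_0,\hat\Pi_0$ be the negative spectral projections of $H,\hat H,H_0,\hat H_0$. Since $J$ is Hilbert--Schmidt,
\[
\tr(J\Pi J^*)-\tr(J^*\hat\Pi J)=\|(1-\hat\Pi)J\Pi\|_2^2-\|\hat\Pi J(1-\Pi)\|_2^2 .
\]
We evaluate the right-hand side in an eigenbasis of $H$. Eigenvectors outside $\mathcal H$ contribute $O(\sigma^{n-1})$ by Lemma \ref{local}(b). So do those in $\Ran P_1$, by \eqref{window}. If $\eta/2<|x|\le\eta$ and $x\hat x\le0$, then $|\varrho_\eta(\hat x)-\varrho_\eta(x)|\gtrsim1$. So the remaining eigenvectors contribute at most a constant times
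\[
\sum_{\eta=2^j\lesssim\sigma}\|X_\eta P_\eta\|_2^2\lesssim\sigma^{n-1}+\sigma^{n-2\alpha}+\mathfrak r\log^{O(1)}\sigma\lesssim\sigma^{n-1}.
\]

The same argument applies with $V=0$. Moreover, $\Pi-\Pi_0=P(\Pi-\Pi_0)P$, and $P(1-J^*J)P=O(1/\sigma)$ by Lemma \ref{local}(a). We conclude that
\begin{equation}\label{sum}
n_-(H)-n_-(H_0)=\tr\big(J^*(\hat\Pi-\hat\Pi_0)J\big)+O(\sigma^{n-1}).
\end{equation}

\subsection{The local traces}
Fix $\phi$ and $c$. Let $K=K_c$ and $K_0=K-\bV_c$, and put
\[
F(s)=\tr(\phi\chi_ce^{-isK}\chi_c\phi),\qquad F_0(s)=\tr(\phi\chi_ce^{-isK_0}\chi_c\phi).
\]
By Fourier inversion, the corresponding term in \eqref{sum} is bounded by $\int|F-F_0|\,|s|^{-1}ds$.

Call an operator \emph{local of size $a$} if it is the sum of a multiplication by a function bounded by $a$ and an operator with kernel $O(a\sigma^n\langle\sigma(x-y)\rangle^{-N})$ for all $N$. Consider a product of boundedly many local operators and propagators of $K$ or $K_0$, whose times have the same sign and add up to $s$. Dividing the distance $r$ among the factors, we see that Lemma \ref{speed} holds for this product, up to the sizes of the local operators. As in \eqref{kernel}, its trace between $\chi_c$ and smooth spatial cut-offs is $O(\sigma^n\langle\sigma s\rangle^{-N})$ times these sizes.

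Expand $F-F_0$ by Duhamel's formula to second order. The operator $\bV_c$ is local of size $\sigma^{1-\alpha}$. So the second order remainder is $O(s^2\sigma^{2-2\alpha}\sigma^n\langle\sigma s\rangle^{-N})$.

In the first order term we use the oscillation of $V$. By \eqref{V}, $V_{\le\mu_0}=Y_0+\sum\partial_jY_j$ with bounded $Y_j$. Thus $\bV_c=\mathbf Y_0+\sum[\partial_j,\mathbf Y_j]$, where the $\mathbf Y_j$ are local of size $O(1)$. By cyclicity of the trace we move $[\partial_j,\cdot\,]$ onto the other factors. On $\phi$ it gives another cut-off. On a propagator it gives the time integral of an insertion of $[\partial_j,K_0]$, which is local of size $O(\sigma)$. Hence the first order term is $O(|s|(1+\sigma|s|)\sigma^n\langle\sigma s\rangle^{-N})$.

It follows that $\int|F-F_0|\,|s|^{-1}ds\lesssim\sigma^{n-1}+\sigma^{n-2\alpha}\lesssim\sigma^{n-1}$. In view of \eqref{sum}, this proves Proposition \ref{count}, and with it Theorem \ref{main}. \qed

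\section{Corrugated boundaries}\label{s5}

\subsection{Proof of Theorem \ref{sharp}}
Consider the embeddings near a given smooth boundary that lie in the $C^{1,\alpha}$-closure of the smooth ones. They form a Baire space, on which $\sigma_k$, $\lambda_k$ and $w_k$ are continuous. For each $C$, the sets
\[
\{\sup\nolimits_k|\sigma_k-\sqrt{\lambda_k}|\le C\},\qquad\{\sup\nolimits_k|\sigma_k-w_k|\le C\}
\]
are therefore closed. It suffices to show that every smooth boundary is a $C^{1,\alpha}$-limit of smooth boundaries along which both suprema tend to infinity. These sets then have empty interior, and both properties fail on a residual set. For part (b) we argue in the same way with embeddings of a planar curve.

Let $M$ be smooth with metric $g$, and let $(y,t)$ be Fermi coordinates, with $t>0$ inside. Fix $\beta>\alpha$, let $q\to\infty$, and put $\delta=q^{-\beta}$. We shall choose $f$ on $M$ with $|\nabla^jf|\lesssim\delta q^{j-1}$, so that $f\to0$ in $C^{1,\alpha}$. Let $\Omega_f$ be the domain bounded by $M_f=\{t=f(y)\}$.

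Suppose that $\sigma\lesssim q$ and $\|\nabla u\|\lesssim\sigma\|u\|$. Let $U=e^{-\sigma t}u(y)$, cut off at a fixed distance from $M$. Integration in $t$ gives
\begin{multline}\label{trial}
2\sigma\Big(\int_{\Omega_f}|\nabla U|^2-\sigma\int_{M_f}|U|^2\Big)\\
=\int_Me^{-2\sigma f}\big(|\nabla u|^2-\sigma^2(1+|df|^2)|u|^2\big)+O(\sigma+\delta^4\sigma^2)\|u\|^2 .
\end{multline}

\medskip\noindent\emph{Part (a).} Take $\alpha<\beta<1/2$ and $2\beta<\gamma<1$. Choose $k$ with $\sqrt{\lambda_k}\asymp q^\gamma$, where $\lambda_k=\lambda_k(M)$. Then $\delta^2\sqrt{\lambda_k}\to\infty$.

Following \cite{Na}, write $g$ as a finite sum $\frac12\sum a_j^2\,d\varphi_j^2$, with smooth $a_j,\varphi_j$ and $d\varphi_j\ne0$ on $\supp a_j$. Choose constants $r_j$ increasing so fast that $r_jd\varphi_j\pm r_ld\varphi_l\ne0$ on $\supp(a_ja_l)$ for $j\ne l$. Put
\[
f=\delta\sum_j\frac{a_j}{qr_j}\cos(qr_j\varphi_j).
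\]
Then $df\otimes df=\delta^2(g+\mathrm{osc})+o(\delta^2)$. Here $\mathrm{osc}$ is a finite sum of terms $be^{iq\varphi}$ with $d\varphi\ne0$ on $\supp b$. Since $\gamma<1$, integration by parts shows that such terms contribute $O(q^{-\infty})$ to quadratic forms on the span of the Laplace eigenfunctions with eigenvalue at most $4\lambda_k$.

For $\sigma\asymp q^\gamma$ we also have $e^{-2\sigma f}=1-2\sigma f+o(\delta^2)$, and $f$ consists of oscillating terms. Applying \eqref{trial} on the span of the first $k$ eigenfunctions gives
\[
\sigma_k(\Omega_f)\le\sqrt{\lambda_k}\,\big(1-\tfrac n2\delta^2+o(\delta^2)\big).
\]

The metric of $M_f$ is $(1+\delta^2)g+\delta^2\mathrm{osc}+o(\delta^2)$. Computing its volume, and using the sharp Weyl law on $M$, we find
\[
w_k(M_f)=\sqrt{\lambda_k}\,\big(1-\tfrac12\delta^2+o(\delta^2)\big).
\]
An expression of the same form bounds $\sqrt{\lambda_k(M_f)}$ from below. To see this, let $u$ be orthogonal to the first $k-1$ eigenfunctions of $M$, and let $u_2$ be its spectral component above $4\lambda_k$. Consider the form $\int_{M_f}(|\nabla u|^2-\lambda|u|^2)$ with $\lambda\le\lambda_k$. The oscillating terms in it are $O(\delta^2\|\nabla u_2\|\|\nabla u\|)+o(\delta^2)\|\nabla u\|^2$. The component $u_2$ provides a surplus of at least $\frac12\|\nabla u_2\|^2$, which absorbs them at the cost of $o(\delta^2)\|\nabla u\|^2$. The max--min principle now gives the lower bound.

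Thus both $w_k(M_f)$ and $\sqrt{\lambda_k(M_f)}$ exceed $\sigma_k(\Omega_f)$ by at least $(\frac{n-1}2+o(1))\delta^2\sqrt{\lambda_k}$. This tends to infinity, since $n\ge2$.

\medskip\noindent\emph{Part (b).} Let $\Omega=\omega\times\mathbb T^{d-2}$, where $\omega$ is a smooth simply connected planar domain, and let $y_1$ be the arclength on $\partial\omega$. Take $\alpha<\beta<2/d$, $q\in2\pi\mathbb Z/|\partial\omega|$ and $f=\delta q^{-1}\cos qy_1$. Each $M_f$ is a flat torus or a circle, so $\sqrt{\lambda_k(M_f)}=w_k(M_f)+O(1)$ uniformly. It is therefore enough to make the remainder in \eqref{B} large.

Put $\sigma=(1-c_1\delta)q/2$, where $c_1>0$ is a small constant. The form \eqref{trial} equals
\[
\int_M(1-2\sigma f)\big(|\nabla u|^2-\sigma^2|u|^2\big)+O(\sigma+\delta^2\sigma^2)\|u\|^2 .
\]
Its main part couples $e^{i\xi\cdot y}$ only with the exponentials of frequency $\xi\pm qe_1$. The form is negative on the span of the exponentials with $|\xi|\le\sigma-C(1+\delta^2\sigma)$.

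Now let $\xi$ lie in the box $|\xi_1-q/2|\le c_1\delta q/4$, $|\xi_2|\le\sqrt{c_1\delta}\,q$, omitting the second condition if $d=2$. On the pair of frequencies $\xi$ and $\xi-qe_1$, the main part has diagonal entries $O(c_1\delta q^2)$ and off-diagonal entries $(\frac14+o(1))\delta q^2$. So each pair supplies one more negative direction. These pairs are coupled neither to each other nor to the previous exponentials.

The box contains $\gtrsim\delta^{d/2}\sigma^n$ frequencies, and $\vol(M_f)=\vol(M)+O(\delta^2+1/q)$. Hence $N(\sigma)$ exceeds the main term in \eqref{B} by at least
\[
C^{-1}\delta^{d/2}\sigma^n-C(\sigma^{n-1}+\delta^2\sigma^n).
\]
Since $d<4$ and $\beta<2/d$, the ratio of this quantity to $\sigma^{n-1}$ tends to infinity. This completes the proof. \qed

\subsection{Discussion and open problems}
The two constructions above reflect different mechanisms. The first is a second order effect, present in every dimension $d\ge3$. The second is a resonance between waves travelling in opposite directions, and it dominates when $d\le3$. The same resonance is responsible for the loss in Proposition \ref{top} when $d=3,4$.

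\begin{openproblem}
Determine the critical H\"older exponent for \eqref{A} and \eqref{B} when $d=3$ and $d=4$. For $d\ge5$, decide whether these properties hold at the endpoint $C^{1,1/2}$.
\end{openproblem}

\end{document}
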